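\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\FT}{\mathfrak F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\ee}{\mathbf e}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Calculation of $\ell$-adic Local Fourier Transformations\\
at Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a local Fourier transformation to every pair of points of
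the Berkovich affine line over a complete non-Archimedean field of
residue characteristic $p$. We prove a stationary phase principle for
these transformations and calculate them for all sheaves. For the
trivial absolute value they give back the wild part of Laumon's
theory. In particular, we extend the formula of Laumon and Malgrange,
proved by Fu, to all $p$, all degrees and all pole orders, and to
valued base fields. As an application, we follow the local monodromy
of $p$-adic Airy sheaves along a ray of the Berkovich line.

\medskip
\noindent {\bf Key words:} local Fourier transformation, stationary
phase, Berkovich line, wild ramification.

\medskip
\noindent {\bf Mathematics Subject Classification:} 14F20, 14G22,
11S15.
\end{abstract}

\section*{Introduction}

Over a perfect field $k$ of characteristic $p$, Laumon's local Fourier
transformations \cite{L} describe the monodromy of the global Fourier
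transformation at the valuations of $k(t')$ that are trivial on $k$.
Laumon and Malgrange (\cite{L} 2.6.3) predicted their values on the
direct image of $\sL_\psi(\alpha)\otimes\sK$ under $t\mapsto t^r$,
where $\sK$ is tame and $\alpha$ has a pole of order $s$. Fu \cite{Fu}
proved a corrected form of the prediction for $s<p$ and
$p\nmid 2rs(s\pm r)$. For odd $p$, Abbes and Saito \cite{AS} extended
it to monomial representations satisfying a convexity condition. They
also pointed out that no formula of the same shape holds in general,
because the transform need not be monomial. Rojas-Le\'on \cite{RL}
recovered Fu's formulas from local convolution, without the condition
$s<p$. Over $p$-adic fields, Ramero \cite{R1,R2} constructed a global
Fourier transformation, and local ones at punctures.

In this paper we drop the conditions on $p$ and on the sheaf, and we
allow valuations that are not trivial on $k$. Such valuations appear as
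soon as the sheaf depends on a parameter and degenerates with it, or
when $k$ is a $p$-adic field. Their residue fields may be imperfect,
their value groups may be dense, and their extensions may have defect.

\medskip
From now on, $k$ is a field complete for a non-Archimedean absolute
value, possibly trivial, with residue characteristic $p>0$. If
$\mathrm{char}\,k=0$, we assume $\mu_{p^\infty}\subset k$. Let
$\ell\ne p$ be a prime, and let $\Lambda$ be the quotient by a power of
$\ell$ of the ring of integers of a finite extension of
$\mathbb Q_\ell(\mu_{p^\infty})$. Sheaves are \'etale sheaves of
$\Lambda$-modules in the sense of Berkovich \cite{B1}. For $\ell$-adic
coefficients, see Remark \ref{ladic}.

Let $\A$ and $\A'$ be the analytic affine lines over $k$ with
coordinates $t$ and $t'$. In characteristic $p$, let $\sL_\psi$ be the
Artin-Schreier sheaf of a nontrivial character
$\psi:\mathbb F_p\to\Lambda^\ast$. In characteristic $0$, choose $\pi$
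with $\pi^{p-1}=-p$. Following \cite{R1}, define $\sL_\psi$ by a
faithful character of $\mu_{p^\infty}$ and the $\mu_{p^\infty}$-torsor
$$\{|w-1|<1\}\to\A,\qquad w\mapsto-\pi^{-1}\log w.$$
The substitution $w=1+\pi u$ shows that on the closed unit disc this
sheaf lifts an Artin-Schreier sheaf. In both cases we write
$\sL_\psi(f)=f^\ast\sL_\psi$ and $\sL_y=\sL_\psi(yt)$, and we have
$\sL_\psi(f+g)\cong\sL_\psi(f)\otimes\sL_\psi(g)$. The global Fourier
transformation is
$$\FT(\sF)=R\mathrm{pr}_{2!}\bigl(\mathrm{pr}_1^\ast\sF\otimes
\sL_\psi(tt')\bigr)[1].$$
In characteristic $p$ it agrees with Deligne's transformation on
algebraic sheaves, by the comparison theorem (\cite{B1} \S 7.1).

\medskip
Fix a spherically complete, algebraically closed extension $C$ of $k$
with value group $\mathbb R_{>0}$, whose residue field $\tilde C$ has
infinite transcendence degree over $\tilde k$. Let $\bar k\subset C$ be
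the completed algebraic closure of $k$, and let $\Gamma$ be the group
of isometric $k$-automorphisms of $C$. Every point $\xi\in\A$ is the
image of an element of $C$. Let $\sH(\xi)$ be its completed residue
field, and $G_\xi$ the absolute Galois group of $\sH(\xi)$. Let
$P_\xi\subset G_\xi$ be the wild inertia group of a point of
$\A_{\bar k}$ above $\xi$. It is a normal pro-$p$ subgroup.

A sheaf on $\xi$ is a discrete $\Lambda[G_\xi]$-module $V$. We call it
{\it tame} if $P_\xi$ acts trivially, and {\it nonlinear} if
$$(V\otimes\sL_b)^{P_\xi}=0\quad\hbox{for all }b\in\bar k.$$
The largest nonlinear submodule $V^{\rm nl}$ is a direct factor of $V$.
On its complement, $P_\xi$ acts through the characters of the sheaves
$\sL_b$. Let $i_\xi$ be the inclusion of the closed point $\xi$. For
$\eta\in\A'$ we define the {\it local Fourier transformation} by
$$\FT^{(\xi,\eta)}(V)=\sH^0\FT(i_{\xi\ast}V^{\rm nl})_\eta.$$
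For trivially valued $k$, these functors recover the wild part of
Laumon's (Remark \ref{laumon}).

\medskip
Write $D(x,\rho)$ and $D^-(x,\rho)$ for the closed and the open disc in
$\A_C$ with centre $x$ and radius $\rho>0$. A disc is {\it generic} if
it contains no element of $\bar k$. A generic disc lies over a single
point of $\A$. The radius of the point $\xi$ below $x\in C$ is
$\rho(\xi)=\inf_{a\in\bar k}|x-a|$. For $\eta\in\A'$, let $U_\eta$ be
$\A_C$ if $\eta$ has type 1, $D(0,1/\rho(\eta))$ if $\eta$ has type 2
or 3, and $D^-(0,1/\rho(\eta))$ if $\eta$ has type 4.

\begin{theorem}\label{structure}
(i) The functors $\FT^{(\xi,\eta)}$ are exact, and together they form
an equivalence of categories
$$\prod_{\xi\in\A}\{\hbox{nonlinear sheaves on }\xi\}\to
\prod_{\eta\in\A'}\{\hbox{nonlinear sheaves on }\eta\}.$$
If $V$ is irreducible and nonlinear, then $W=\FT^{(\xi,\eta)}(V)$ is
nonzero for exactly one $\eta$. For this $\eta$, the sheaf $W$ is
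irreducible and $\FT(i_{\xi\ast}V)\cong i_{\eta\ast}W$.

(ii) Let $\sF\in D^b(\A,\Lambda)$, and let $y\in C$ lie over
$\eta\in\A'$. There is a canonical isomorphism of $G_\eta$-modules
$$\sH^n\FT(\sF)_y\cong\bigoplus_{\xi\in\A}
\FT^{(\xi,\eta)}\bigl(\sH^n(\sF)_\xi\bigr)\ \oplus\
\bigoplus_UH^{n+1}_c(U,\sF\otimes\sL_y),$$
where $U$ runs over the distinct sets $a+U_\eta$ with $a\in\bar k$. The
group $P_\eta$ acts on the term of $a+U_\eta$ by the character of
$\sL_\psi(at')$.
\end{theorem}

To calculate the first sum we need one more notation. The canonical
reduction $\tilde D$ of a closed disc $D$ is an affine line over
$\tilde C$. A sheaf on $D$ has {\it good reduction} if it lifts a lisse
sheaf on $\tilde D$. Let $\sE$ be a locally constant sheaf on $D$ whose
monodromy group is a finite $p$-group. It has a largest direct factor
with good reduction (Lemma \ref{reduction}). We denote the
corresponding sheaf on $\tilde D$ by $\red_D(\sE)$.

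\begin{theorem}\label{general}
Let $V$ be any sheaf of finite type on $\xi\in\A$, and let $y\in C$ lie
over $\eta\in\A'$.

(i) There is a canonical isomorphism
$$\FT^{(\xi,\eta)}(V)_y\cong\bigoplus_D
H^1_c\bigl(\tilde D,\red_D(V\otimes\sL_y)\bigr),$$
where $D$ runs over the generic closed discs above $\xi$. Only finitely
many terms are nonzero. The stabilizer of $y$ in $\Gamma$ maps onto
$G_\eta$, and the isomorphism is equivariant when this stabilizer acts
on the right by transport of structure.

(ii) Suppose $V$ is induced from a sheaf $\sM$ over a finite separable
extension $E$ of $\sH(\xi)$. The connected components $Y$ of the
coverings $D\otimes_{\sH(\xi)}E$ are closed discs, and
$$\FT^{(\xi,\eta)}(V)_y\cong\bigoplus_Y
H^1_c\bigl(\tilde Y,\red_Y(\sM\otimes\sL_y)\bigr).$$
If $\sM$ is free of rank $1$, then in each nonzero term the sheaf on
$\tilde Y$ has the form
$$\sL_\psi\Big(bz+\sum_{i\geq0}b_iz^{1+p^i}\Big),$$
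up to a factor defined by a Witt vector $(cz,0)$ when $p=2$.
\end{theorem}

If $V$ factors through a finite quotient $G$ of $G_\xi$, exactness gives
$\FT^{(\xi,\eta)}(V)=\FT^{(\xi,\eta)}(\Lambda[G])\otimes_{\Lambda[G]}V$.
So the rank $1$ case of (ii) accounts for all sheaves.

\medskip
The classical method of stationary phase kills the linear term of the
phase and keeps the quadratic one. For $\sL_\psi$, all the monomials
$z^{p^i}$ count as linear, and all the monomials $z^{1+p^i}$ count as
quadratic. With this reading, the Legendre transformation gives a closed
formula for the sheaves studied in \cite{Fu}.

Let $\gamma(t)=t^r$ with $r\geq1$ prime to $p$. Let
$\alpha(t)=\sum a_nt^n\in k[t,1/t]$ involve only exponents $n\ne r$ that
are prime to $p$. Let $\zeta$ be the Gauss point of the disc
$|t|\leq\tau$, let $\xi=\gamma(\zeta)$, and take absolute values of
functions at $\zeta$. Suppose $M=|\alpha|>1$, since otherwise
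$\sL_\psi(\alpha)$ is tame. Put
$$A_m=\sum_n\binom{n/r}{m}a_nt^n,\qquad
\varepsilon=\min\bigl\{|A_m|^{-1/m}:\ m\geq2,\ m\hbox{ is not a power
of }p\bigr\}.$$
Let $Q(z)$ be the sum of the $A_mz^m$ for which the minimum is attained.
Let $I$ be the set of $i\geq0$ with
$|A_{p^i}|\varepsilon^{p^i}\geq1$. It is finite. For $i\in I$ choose a
$p^i$-th root $B_i$ of $A_{p^i}$, let $E=\sH(\zeta)(B_i:i\in I)$, and
put
$$\delta=-t^{-r}\sum_{i\in I}B_i,\qquad\beta=\alpha+\gamma\delta.$$
Finally, let $G(Q,\psi)$ be the sheaf on $\zeta$ given by the geometric
cohomology group $H^1(\{|z|\leq\varepsilon\},\sL_\psi(Q))$.

\begin{theorem}\label{closed}
Keep this notation. If $\mathrm{char}\,k=0$, suppose $p\ne2$. Let $\sK$
be a tame sheaf of finite type on $\zeta$, let
$V=\gamma_\ast(\sL_\psi(\alpha)\otimes\sK)$, and let $\eta$ be the Gauss
point of the disc $|t'|\leq M\tau^{-r}$.

(i) All exponents of $Q$ have the form $1+p^i$, and $G(Q,\psi)$ is tame
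of rank $\deg Q-1$. The map $t'\mapsto\delta$ makes $E$ a finite
extension of $\sH(\eta)$.

(ii) The local Fourier transformation of $V$ vanishes at all points
other than $\eta$, and
$$\FT^{(\xi,\eta)}(V)\cong
\delta_\ast\bigl(\sL_\psi(\beta)\otimes\sK\otimes G(Q,\psi)\bigr)
\big/\!\sim.$$
The quotient is defined as follows. The stalk at $y$ of the direct image
has one summand for each isometric $k$-embedding $c:E\to C$ with
$c(\delta)=y$. Let $D_c$ be the disc $t=c(t)(1+z)^{1/r}$,
$|z|\leq\varepsilon$. On $D_c$ we have, with coefficients taken through
$c$,
\begin{equation}\label{phase}
\alpha(t)+yt^r=\beta+Q(z)+\sum_{i\in I}\bigl((B_iz)^{p^i}-B_iz\bigr)+R(z),
\qquad|R|<1.
\end{equation}
This identifies the summand of $c$ with
$H^1(D_c,\sL_\psi(\alpha+y\gamma)\otimes\sK)$. The relation $\sim$
identifies the summands that belong to the same disc.

(iii) Suppose $p\ne2$ and $|A_{p^i}|^2<|A_2|^{p^i}$ for all $i\geq1$.
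Then $\delta=-\mathrm d\alpha/\mathrm d\gamma$, the relation $\sim$ is
trivial, and
$$\FT^{(\xi,\eta)}(V)\cong\delta_\ast\bigl(\sL_\psi(\beta)\otimes\sK
\otimes\sK_{\chi_2}(A_2)\otimes G(\chi_2,\psi)\bigr).$$
Here $\sK_{\chi_2}$ is the quadratic Kummer sheaf, and
$G(\chi_2,\psi)=H^1_c(\mathbb G_m,\sK_{\chi_2}\otimes\sL_\psi)$ is taken
over the algebraic closure of $\tilde k$.
\end{theorem}

In characteristic $p$, the conditions on $r$ and on the exponents lose
nothing. We may assume $k$ perfect. A Frobenius factor of $\gamma$ does
not change \'etale topologies, and a term $at^{pn}$ can be replaced by
$a^{1/p}t^n$. A constant term can be put into $\sK$, and a term $at^r$
only translates $t'$. So Theorem \ref{closed} covers all $p$, $r$ and
$s$, including $p=2$ and $p\mid s\pm r$. Theorem 0.1 of \cite{Fu} is the
case of (iii) where $k$ is trivially valued, $s<p$ and $|A_2|=M$. The
formula in (iii) also holds for other coverings and other points.

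\begin{theorem}\label{morse}
Suppose $p\ne2$. Let $\alpha,\gamma\in k(t)$ with $\mathrm d\gamma\ne0$.
Let $\zeta$ be any point of positive radius, and $\sK$ a tame sheaf of
finite type on $\zeta$. Let $\alpha_m$ be the Hasse derivatives of
$\alpha$ with respect to $\gamma$, and put $\delta=-\alpha_1$,
$\beta=\alpha+\gamma\delta$. Suppose $\alpha_2\ne0$ and
$|\alpha_m|^2<|\alpha_2|^m$ at $\zeta$ for all $m\geq3$. Suppose also
that $\gamma$ maps some generic closed disc above $\zeta$ isomorphically
onto a disc of radius $|\alpha_2|^{-1/2}$. Then
$$\FT^{(\gamma(\zeta),\delta(\zeta))}
\bigl(\gamma_\ast(\sL_\psi(\alpha)\otimes\sK)\bigr)\cong
\delta_\ast\bigl(\sL_\psi(\beta)\otimes\sK\otimes
\sK_{\chi_2}(\alpha_2)\otimes G(\chi_2,\psi)\bigr).$$
\end{theorem}

Outside the range of Theorems \ref{closed} and \ref{morse}, Theorem
\ref{general} still applies, but we give no closed equation for the
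discs that contribute. We also do not simplify the second sum in Theorem
\ref{structure} (ii). At a point of type 1 it is the whole stalk.

\medskip
Several of our tools have antecedents. Restriction to generic discs goes
back to Dwork. It plays the role of the blowing-up of the diagonal in
\cite{AS}, and Lemma \ref{generic} is a form of Temkin's results on
radial morphisms \cite{T2}. The equation $\delta=y$ is an analogue of
the monodromy polynomial of Lehr and Matignon \cite{LM}. The
Artin-Schreier curves behind Theorem \ref{general} (ii) are those of van
der Geer and van der Vlugt \cite{GV}.

\medskip
Section 1 studies sheaves on generic discs. In \S 2 we calculate the
global Fourier transformation of a nonlinear skyscraper sheaf and deduce
the four theorems. Section 3 treats Airy and Kloosterman sheaves.

\section{Key lemmas}

We use the following results of \cite{B1} \S\S 4--7: base change and the
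projection formula for $Rf_!$, the commutation of $H^\ast_c$ with
filtered colimits, the exact sequence for an open subset and its
complement, and Poincar\'e duality. We also use that cohomology is
invariant under extension of algebraically closed base fields, and that
an affinoid curve over $C$ has no cohomology with constant coefficients
in degrees $\geq2$.

By a {\it $p$-sheaf} we mean a locally constant sheaf of finite type
whose monodromy group is a finite $p$-group. Its invariants and
coinvariants agree, and on an affinoid curve it has no cohomology in
degrees $\geq2$. A sheaf on an affine line over $\tilde C$ is
{\it linear} if it is isomorphic to some $\sL_\psi(bz)$. A rank $1$
$p$-sheaf on this line has $H^1_c=0$ if and only if its Swan conductor
is at most $1$, that is, if and only if it is linear.

Let $\Gamma_1$ be the group of $\sigma\in\Gamma$ with
$|\sigma u-u|<|u|$ for all $u\in C^\ast$.

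\begin{lemma}\label{aut}
Let $E$ be an algebraic extension of $\sH(\xi)$, and let $c,c':E\to C$
be isometric $k$-embeddings. Then $c'=\sigma c$ for some
$\sigma\in\Gamma$. If $|c(h)-c'(h)|<|h|$ for all $h\in E^\ast$, we can
take $\sigma\in\Gamma_1$.
\end{lemma}

\begin{proof}
We extend $\sigma=c'c^{-1}$ in steps. In the second case we keep the
property that $\sigma$ induces the identity on the graded residue field
$\bigoplus_\rho\{|u|\leq\rho\}/\{|u|<\rho\}$.

An isometric embedding of a henselian subfield extends isometrically to
its algebraic closure. The Galois group maps onto the automorphism group
of the extension of graded residue fields. So in the second case we can
correct the extension by a Galois element to keep the property. This
gives an isomorphism $\sigma:F\to F'$ of algebraically closed subfields
of $C$.

Choose elements $u_j\in C$ that lift a transcendence basis of
$\tilde C/\tilde F$ and a $\mathbb Q$-basis of $|C^\ast|/|F^\ast|$.
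Choose $u'_j$ in the same way for $F'$, with $|u'_j|=|u_j|$. In the
second case take $u'_j=u_j$. Extend $\sigma$ by $u_j\mapsto u'_j$, then
to the completion, and then to its algebraic closure as before. Now $C$
is a maximal immediate extension of both the source and the image of
$\sigma$. An algebraically closed valued field has only one maximal
immediate extension up to isomorphism (\cite{Ka} Theorem 5). So $\sigma$
extends to an automorphism of $C$. This last step does not enlarge the
graded residue field.
\end{proof}

Let $Z_\xi\subset\A_C$ be the fibre over $\xi$. By the lemma, $\Gamma$
is transitive on $Z_\xi(C)$, and the stabilizer of an element maps onto
$G_\xi$.

\medskip
In the rest of this section $k=\bar k$. Let $x\in C$ lie over a point
$\xi$ of radius $\rho>0$, and let $\Delta(x)$ be the largest generic
disc containing $x$. If $\xi$ has type 4, then
$Z_\xi=\Delta(x)=D(x,\rho)$. If $\xi$ has type 2 or 3, then
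$\Delta(x)=D^-(x,\rho)$. In that case $Z_\xi$ consists of the Gauss
point $\xi_C$ of $D(x,\rho)$ and the infinitely many residue discs that
miss $k$. By Lemma \ref{aut}, the $\Gamma_1$-orbit of $x$ is
$\Delta(x)(C)$. By the invariance of cohomology, we have
$R\Gamma(Z_\xi,V)=R\Gamma(G_\xi,V)$ for any sheaf $V$ on $\xi$.

\begin{lemma}\label{reduction}
Let $\sE$ be a $p$-sheaf on a closed disc $D$ over $C$ with Gauss point
$g$.

(i) The group $G_g$ maps onto the monodromy group of $\sE$. The inertia
invariants at $g$ define a direct factor $\sE^\circ$ of $\sE$. It is the
largest direct factor with good reduction, and it is constant on each
residue disc.

(ii) The image of $H^1(D,\sE)\to H^1(g,\sE)$ is canonically isomorphic
to $H^1(D,\sE^\circ)$ and to $H^1_c(\tilde D,\red_D\sE)$.
\end{lemma}

\begin{proof}
Let $Y\to D$ be finite \'etale and unramified over $g$. The ring
$\sO(Y)^\circ$ is finite over $\sO(D)^\circ$ by the finiteness theorem
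of Grauert and Remmert (\cite{BGR} \S 6.4.1). It is free, since its
reduction is torsion free over $\tilde C[z]$. Its discriminant is an
invertible function on $D$ with absolute value $1$ at $g$, hence a unit
of $\sO(D)^\circ$. So $Y$ lifts a finite \'etale covering of $\tilde D$.
In particular, a covering that splits at $g$ is split. A proper subgroup
of a finite $p$-group lies in a normal subgroup of index $p$, so $G_g$
maps onto the monodromy group. The image of inertia is therefore normal,
and (i) follows.

The inertia group at $g$ is pro-$p$, so the complement of $\sE^\circ$
has no cohomology at $g$. The map
$H^1(D,\sE^\circ)\to H^1(g,\sE^\circ)$ is injective, because a constant
sheaf on an open disc has $H^1_c=0$. A smooth formal scheme has no
vanishing cycles (\cite{B2} 5.4), so
$H^1(D,\sE^\circ)=H^1(\tilde D,\red_D\sE)$. Finally, a $p$-sheaf on the
affine line is the sum of a constant sheaf and a sheaf that is totally
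wild at infinity. Hence its $H^1$ and $H^1_c$ agree.
\end{proof}

\begin{lemma}\label{generic}
Let $D$ be a generic closed disc of radius $\rho$ above $\xi$.

(i) Let $E/\sH(\xi)$ be finite separable, and let $Y$ be a connected
component of $D\otimes_{\sH(\xi)}E$. Then $Y$ is a closed disc, and the
map $\phi:\tilde Y\to\tilde D$ is an additive polynomial plus a
constant. The stabilizer $\Gamma_Y$ of $Y$ in $\Gamma_1$ induces
infinitely many translations of $\tilde Y$.

(ii) Let $V$ be a sheaf of finite type on $\xi$. The monodromy group of
$V|_D$ lies in the image of $P_\xi$. If $D(y,1/\rho)$ is not generic,
then $H^1(D,V\otimes\sL_y)=0$.
\end{lemma}

\begin{proof}
(i) A nonzero element of $\sH(\xi)$ is an invertible function on $D$, so
it is a constant times a function with reduction $1$. Let $h\in E^\ast$,
and choose $\lambda\in C$ with $|\lambda|=|h|$. Applying this remark to
the coefficients of the minimal polynomial of $h$, we see that the
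reduction of $h/\lambda$ on $\tilde Y$ is integral over $\tilde C$. It
is constant, since $\tilde Y$ is connected and reduced. So any two
points $c,c'\in Y(C)$, viewed as embeddings of $E$, satisfy the
inequality in Lemma \ref{aut}. Thus $\Gamma_Y$ is transitive on $Y(C)$.

The group $\Gamma_Y$ acts on $\tilde Y$ by $\tilde C$-automorphisms and
on $\tilde D$ by translations. So $\tilde Y$ is a smooth affine curve
with infinitely many automorphisms. Hence it is $\mathbb A^1$ or
$\mathbb G_m$. For $\sigma\in\Gamma_Y$ the function
$\phi\circ\sigma-\phi$ is constant. Only finitely many $\mu$ can occur
in automorphisms $u\mapsto\mu u$ of $\mathbb G_m$, or
$u\mapsto\mu u+a$ of $\mathbb A^1$, with this property. This excludes
$\mathbb G_m$ and shows that infinitely many translations occur. Then
$\phi(u+a)-\phi(u)$ is constant for all $a$, so $\phi-\phi(0)$ is
additive. A lift of $u$ gives a homomorphism
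$C\langle u\rangle\to\sO(Y)$ with bijective reduction, and this is an
isomorphism (\cite{BGR} \S 6.4.2).

(ii) Take $E$ to be a Galois extension trivializing $V$. If
$\theta\in\mathrm{Gal}(E/\sH(\xi))$ preserves $Y$, then the inequality
above, applied to $c$ and $c\theta$, gives $|\theta h-h|<|h|$ for all
$h\in E^\ast$. So $\theta$ lies in the wild inertia group. For the last
assertion, we twist $V$ by some $\sL_b$ with $b\in k$ and assume
$|y|\rho\leq1$. By (i), $\sL_y|_Y$ then has good linear reduction, so
$H^1(Y,V\otimes\sL_y)=0$. The degree of $Y\to D$ is a power of $p$, so
$H^1(D,V\otimes\sL_y)$ is a direct factor of this group.
\end{proof}

On a disc of finite radius, $\sL_y$ is a $p$-sheaf. So $V\otimes\sL_y$
is a $p$-sheaf on every generic disc.

\begin{lemma}\label{parseval}
(i) Let $U$ be a disc with centre $0$, or the whole line. If $|yt|<1$ on
$U$, then $\sL_y|_U$ is trivial. Otherwise it is nonconstant and
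$R\Gamma_c(U,\sL_y)=0$.

(ii) Let $\sF\in D^b(\A_C,\Lambda)$, $x,y\in C$ and $\rho>0$. Put
$$\sE=\sF\otimes\sL_y,\qquad
\sN=\FT(\sF)\otimes\sL_\psi(-x(t'-y))[-1],$$
so that $\sN_y=R\Gamma_c(\A_C,\sE)$. The evaluation map and the Gysin
map
$$R\Gamma(D(y,1/\rho),\sN)\to\sN_y\to
R\Gamma_c(D^-(y,1/\rho),\sN)(1)[2]$$
are identified with the canonical maps
$$R\Gamma_c(D^-(x,\rho),\sE)\to R\Gamma_c(\A_C,\sE)\to
R\Gamma(D(x,\rho),\sE).$$
\end{lemma}

\begin{proof}
(i) The first case holds because $\sL_\psi$ has good reduction on the
unit disc. In the second case $U$ contains $D_0=D(0,1/|y|)$, on which
the monodromy group of $\sL_y$ is $\mu_p$. Put $N=R\Gamma_c(U,\sL_y)$.
The automorphism $(u,a)\mapsto(u+a,a)$ of $U\times D_0$ shows that the
constant complex $N$ on $D_0$ is isomorphic to $N\otimes\sL_y$. Since
$\mu-1$ is a unit for $1\ne\mu\in\mu_p$, we get $N=0$.

(ii) As $tt'-x(t'-y)=ty+(t-x)(t'-y)$, we may assume $x=y=0$. We
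integrate first in $t'$, and apply (i) over each geometric point of
$\A_C$. Evaluation at $t'=0$ identifies the direct image of
$\sL_\psi(tt')$ from $\A_C\times D(0,1/\rho)$ with the subsheaf
$\Lambda_{D^-(0,\rho)}$ of $\Lambda$. The cycle class of $t'=0$
identifies the direct image with compact support of
$\sL_\psi(tt')(1)[2]$ from $\A_C\times D^-(0,1/\rho)$ with the quotient
$\Lambda_{D(0,\rho)}$ of $\Lambda$. Now tensor with $\sF$ and apply
$R\Gamma_c$.
\end{proof}

By (i) and Lemma \ref{reduction}, $\sL_y$ is unramified at the Gauss
point of a disc of radius $\rho$ if and only if $|y|\rho\leq1$. It is
trivial there if and only if $|y|\rho<1$. Part (i) is also all that is
needed in the usual proof of the inversion formula
$\FT\FT\cong[-1]^\ast(-1)$ (\cite{L} 1.2.2.1, \cite{R1}). So $\FT$ is an
equivalence of bounded derived categories, over any $k$.

\begin{lemma}\label{wild}
Let $x$ lie over a point $\xi$ of positive radius, and let $V$ be a
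sheaf on $\xi$ with $V^{P_\xi}=0$. Then $R\Gamma_c(\Delta(x),V)=0$ and
$H^0(\Delta(x),V)=0$. If $\xi$ has type 2 or 3, then also
$R\Gamma(\xi_C,V)=0$.
\end{lemma}

\begin{proof}
We may assume $V$ is of finite type. We have
$R\Gamma(Z_\xi,V)=R\Gamma(G_\xi,V)=0$, which settles type 4.

Suppose $\xi$ is the Gauss point of a disc with centre $a\in k$. Let
$L/\sH(\xi)$ be a Galois extension of degree $n$ trivializing $V$, and
let $L'$ be a compositum of $L$ and $\sH(\xi_C)$. By the stability
theorem (\cite{T1} \S 6.3), finite extensions of $\sH(\xi)$ have no
defect. In type 2, this means $[\tilde L:\tilde k(z)]=n$, where $z$ is
the reduced coordinate. Since $\tilde k$ is algebraically closed,
$\tilde L\tilde C$ has degree $n$ over $\tilde C(z)$. In type 3, $L$
contains an element $u$ with $|u^n/(t-a)-1|<1$, so $\tilde L'$ contains
an $n$-th root of the reduced coordinate.

In both cases $L'/\sH(\xi_C)$ has the same Galois group as $L/\sH(\xi)$,
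and $\tilde L'$ is generated over $\tilde C$ by residues of elements
$h/\lambda$ with $h\in L$, $\lambda\in C$. These residues are fixed by
$P_\xi$. So the inertia group at $\xi_C$ has no invariants in $V$, and
$R\Gamma(\xi_C,V)=0$. The triangle
\begin{equation}\label{triangle}
\bigoplus_\Delta R\Gamma_c(\Delta,-)\to R\Gamma(Z_\xi,-)\to
R\Gamma(\xi_C,-),
\end{equation}
where $\Delta$ runs over the residue discs in $Z_\xi$, now gives
$R\Gamma_c(\Delta(x),V)=0$. In particular $V|_{\Delta(x)}$ has no
coinvariants, and hence no invariants.
\end{proof}

Nonlinearity only involves the sheaves $\sL_b$ with $b\in k$. The next
lemma extends it to all $\sL_y$ with $y\in C$.

\begin{lemma}\label{nonlinear}
Let $V\ne0$ be a nonlinear sheaf of finite type on $\xi$. Let $x$ lie
over $\xi$, let $y\in C$, and put $\sE=V\otimes\sL_y$.

(i) $H^0(\Delta(x),\sE)=0$.

(ii) If $\xi$ has type 2 or 3, then $R\Gamma(\xi_C,\sE)=0$.

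(iii) $H^i(Z_\xi,\sE)=0$ for $i\ne1$. The same holds for $i=1$ if
$|x-a||y-b|\leq1$ for some $a,b\in k$.
\end{lemma}

\begin{proof}
Since $P_\xi$ is nontrivial, the radius $\rho$ of $\xi$ is positive. We
first show
\begin{equation}\label{nosections}
H^0(Z_\xi,V\otimes\sL_y)=0\quad\hbox{for all }y\in C.
\end{equation}
Only finitely many characters occur in $V|_{Z_\xi}$. So the set of $y$
for which (\ref{nosections}) fails is a finite union of open discs of
radius $1/\rho$. This set is stable under $\Gamma$, and it misses $k$ by
Lemma \ref{wild}. Any $y$ in it therefore lies over a point of radius at
least $1/\rho$. The $\Gamma$-orbit of such a $y$ meets infinitely many
open discs of radius $1/\rho$. So the set is empty.

(i) In type 4 this is (\ref{nosections}). In types 2 and 3, the set $S$
of $y$ for which (i) fails is a finite union of closed discs of radius
$1/\rho$. It misses $k$ and is stable under $\Gamma_1$. For $y\in S$ we
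get $D(y,1/\rho)(C)\subset\Delta(y)(C)\subset S$. A strictly larger disc
cannot be covered by finitely many discs of radius $1/\rho$. So
$\Delta(y)$ is a closed disc, and $y$ lies over a point of type 4.

The completed algebraic closure $k_1$ of $k(y)$ is then an immediate
extension of $k$. Hence there is only one point $\xi_1\in\A_{k_1}$ above
$\xi$, and $G_{\xi_1}/P_{\xi_1}=G_\xi/P_\xi$. By Lemma \ref{wild} over
$k_1$, the module $(V\otimes\sL_y)^{P_{\xi_1}}$ is nonzero. It factors
through a finite quotient $G$ of $G_\xi/P_\xi$. So
$V\otimes\Lambda[G]\otimes\sL_y$ has a nonzero section on
$Z_{\xi_1}=Z_\xi$. This contradicts (\ref{nosections}) for the nonlinear
sheaf $V\otimes\Lambda[G]$.

(ii) For arbitrary $y$, let $k_1$ again be the completed algebraic
closure of $k(y)$, and let $\xi_1$ be the image of $\xi_C$ in
$\A_{k_1}$. A residue disc in $Z_{\xi_1}$ is also one in $Z_\xi$. By (i)
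and Lemma \ref{generic} (ii), $\sE$ has no $P_{\xi_1}$-invariants. Apply
Lemma \ref{wild} over $k_1$.

(iii) In type 4, the first assertion follows from (i), since $Z_\xi$ is
a closed disc. For the second, note that $|x-a|>\rho$. So $\sL_{y-b}$ is
constant on $Z_\xi$, and Lemma \ref{wild} applies. In types 2 and 3,
(ii) and (\ref{triangle}) give
$R\Gamma(Z_\xi,\sE)=\bigoplus_\Delta R\Gamma_c(\Delta,\sE)$. By (i) this
lies in degree $1$. If $|x-a||y-b|\leq1$, then $\sL_{y-b}$ is constant
on each $\Delta$, and Lemma \ref{wild} applies again.
\end{proof}

Let $V$ be a sheaf on $\xi$, and let $U$ be a generic disc containing
$x$. Let $\ee(U,y)$ be the projector of $V_x$ onto
$H^0(U,V\otimes\sL_\psi(y(t-x)))$ given by averaging over the monodromy.
Let $\ee(U)$ be the sum of these projectors over the isomorphism classes
of the sheaves $\sL_y|_U$. For $D=D(x,\rho)$ generic and
$D'=D(y,1/\rho)$, put
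$$\ee_{D,D'}=\ee(D^-(x,\rho),y)\,(1-\ee(D)).$$
This does not depend on the choice of $y$ in $D'$.

\begin{lemma}\label{projectors}
If $V$ is nonlinear, then $V_x=\bigoplus_{D,D'}\ee_{D,D'}V_x$.
\end{lemma}

\begin{proof}
We may assume $V$ is of finite type. For $U_1\subset U$, the projector
$\ee(U,y)$ commutes with the monodromy of $U_1$, and hence with every
$\ee(U_1,y_1)$. So all our projectors commute. Moreover $\ee(U)$
decreases as $U$ grows. It is $1$ for small $U$, and it is $0$ for
$U=\Delta(x)$ by Lemma \ref{nonlinear} (i).

A section on a closed disc extends to a neighbourhood. So $\ee(U)$ does
not change when a closed disc $U\ne\Delta(x)$ is slightly enlarged. We
claim that also $\ee(D^-(x,\rho))=\ee(D(x,\rho_1))$ for $\rho_1<\rho$
close to $\rho$. Since $V_x$ has finite length, the nonzero projectors
$\ee(D(x,\rho_1),y)$ are independent of $\rho_1$ when $\rho_1$ is close
to $\rho$. For each of them, the corresponding $y$ form an open disc of
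radius $1/\rho_1$, and these discs are nested. As $C$ is spherically
complete, they have a common point. This proves the claim.

Therefore $1$ is the finite sum of the orthogonal projectors
$$\ee(D^-(x,\rho))-\ee(D(x,\rho))=\sum_{D'}\ee_{D(x,\rho),D'},$$
where $D(x,\rho)$ runs over the generic closed discs containing $x$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $\sQ$ be a rank $1$ $p$-sheaf on the affine line over $\tilde C$.
Suppose $T^\ast\sQ\otimes\sQ^{-1}$ is linear for infinitely many
translations $T$. Then $\sQ$ has the form stated in Theorem
\ref{general} (ii).
\end{lemma}

\begin{proof}
The sheaf $\sQ^{\otimes p}$ is invariant under infinitely many
translations. The connected cyclic covering that it defines has one
point at infinity and infinitely many automorphisms, so it is an affine
line. Hence $\sQ^{\otimes p}$ has $H^1_c=0$ and is linear. It follows
that $\sQ$ is defined by a Witt vector $(cz,g(z))$, where we may take
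$g=\sum_{p\nmid n}g_nz^n$. For the translation by $a$ we get
$$T^\ast\sQ\otimes\sQ^{-1}\cong\sL_\psi\Big(g(z+a)-g(z)+
c^p\sum_{j=1}^{p-1}\frac1p\binom pj a^{p-j}z^j\Big).$$
Replace each term $bz^{jp^i}$ with $p\nmid j$ by $b^{1/p^i}z^j$. The
coefficient of $z^j$ becomes
$$\sum_{n,i:\ n>jp^i}\binom n{jp^i}g_n^{1/p^i}a^{n/p^i-j}
+c^p\,\frac1p\binom pja^{p-j},$$
where the last term is present only for $j<p$. For $j>1$ this vanishes
for infinitely many $a$. The exponents of $a$ are distinct because
$p\nmid n$, so every term vanishes. Taking $jp^i=n-1$, we find $g_n=0$
unless $n=1$ or $n-1$ is a power of $p$. Taking $j=p-1$, we find $c=0$
unless $p=2$.
\end{proof}

\section{Proof of Theorems}

The field $k$ is again arbitrary. The lemmas of \S 1 are applied over
$\bar k$.

\begin{proposition}\label{skyscraper}
Let $V$ be a nonlinear sheaf of finite type on $\xi$, and let
$W=\FT(i_{\xi\ast}V)$. Then $W$ is a sheaf with finite support and
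nonlinear stalks. For $y\in C$ there is a canonical isomorphism
$$W_y\cong\bigoplus_DH^1_c\bigl(\tilde D,\red_D(V\otimes\sL_y)\bigr),$$
where $D$ runs over the generic closed discs above $\xi$.
\end{proposition}

\begin{proof}
Put $\sE=(i_{\xi\ast}V)_C\otimes\sL_y$, so that
$W_y=R\Gamma(Z_\xi,\sE)[1]$. The compact set $Z_\xi$ maps to the
profinite set of points $\bar\xi\in\A_{\bar k}$ above $\xi$. So a
cohomology class on $Z_\xi$ vanishes if it vanishes on every
$Z_{\bar\xi}$. By Lemma \ref{nonlinear} (iii), $W$ is a sheaf.

Let $y$ lie over $\eta$. Suppose $P_\eta$ acts on a nonzero $w\in W_y$
by the character of $\sL_\psi(at')$, with $a\in\bar k$. Choose $\bar\xi$
such that $w$ is nonzero on $Z_{\bar\xi}$, and let $\rho$ be the value
of $|t-a|$ on $Z_{\bar\xi}$. By Lemma \ref{nonlinear} (iii), the disc
$D(y,1/\rho)$ is generic. By Lemma \ref{generic} (ii), $w$ extends to a
section of $W\otimes\sL_\psi(-a(t'-y))$ on it. By Lemma \ref{parseval},
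$w$ comes from $H^1_c(D^-(a,\rho),\sE)$. But $D^-(a,\rho)$ misses
$Z_{\bar\xi}$, which is a contradiction. So $W_\eta$ is nonlinear.

If $\eta$ has type 1, it follows that $W_y=0$, and the right side of the
formula vanishes by Lemma \ref{generic} (ii). Otherwise, apply Lemma
\ref{projectors} to $W_\eta$. It writes $W_y$ as the direct sum of the
modules $\ee_{D',-D}W_y$, where $D=D(x,\rho)$ runs over the closed discs
for which $D'=D(y,1/\rho)$ is generic.

Fix such a disc $D$, with Gauss point $g$. On an open disc, the Gysin
map identifies $H^2_c(1)$ with the coinvariants of the stalk. So by
Lemma \ref{parseval}, the restriction $W_y\to H^1(D,\sE)$ is the
projection onto the image of $\ee(D^-(y,1/\rho),-x)$. By the same lemma,
for each residue disc $D^-(x_1,\rho)$ of $D$, the group
$H^1_c(D^-(x_1,\rho),\sE)$ is the image of $\ee(D',-x_1)$. The sum of
these last projectors is $\ee(D^-(y,1/\rho),-x)\ee(D')$. Hence
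\begin{eqnarray*}
\ee_{D',-D}W_y&\cong&\mathrm{coker}\Big(\bigoplus_{x_1}
H^1_c(D^-(x_1,\rho),\sE)\to H^1(D,\sE)\Big)\\
&\cong&\mathrm{im}\bigl(H^1(D,\sE)\to H^1(g,\sE)\bigr).
\end{eqnarray*}
This is zero if $g\notin Z_\xi$. If $g\in Z_\xi$ and $D$ is not generic,
then $g=\bar\xi_C$ for some $\bar\xi$ of type 2 or 3, and it is zero by
Lemma \ref{nonlinear} (ii). If $D$ is a generic disc above $\xi$, it is
$H^1_c(\tilde D,\red_D\sE)$ by Lemma \ref{reduction}. The terms of the
stated formula for which $D'$ is not generic vanish by Lemma
\ref{generic} (ii). This proves the formula. Its components are the
restrictions to the points $g$, so it is compatible with $\Gamma$.

It remains to bound the support. Fix $x$ over $\xi$, and suppose
$W_\eta\ne0$. Then some pair $(D,y)$ with $y$ over $\eta$ gives a
nonzero term. Moving the pair by $\Gamma$, we may assume $D=D(x,\rho)$.
The disc $D'=D(y,1/\rho)$ is generic, so it determines $\eta$. The
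factor $(V\otimes\sL_y)^\circ$ is constant on $D^-(x,\rho)$. If
$\ee_{D,D'}V_x$ were zero, this factor would be a direct sum of twists
of constant sheaves by sheaves $\sL_{y_1}$, and its $H^1$ would vanish.
So $\ee_{D,D'}V_x\ne0$. By Lemma \ref{projectors}, only finitely many
pairs $(D,D')$ have this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(i) The functor $(V_\xi)\mapsto\bigoplus i_{\xi\ast}V_\xi$ embeds the
first product fully faithfully in $D^b(\A,\Lambda)$, and likewise for
$\A'$. By Proposition \ref{skyscraper} and passage to filtered colimits,
$\FT$ and its inverse carry these two subcategories into each other. So
they induce an equivalence of abelian categories. It is exact, and it
preserves simple objects and objects of finite length. A sheaf on a
point has finite length if and only if it is of finite type.

(ii) By (i), the category of nonlinear sheaves on $\xi$ is a product
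$\prod_\eta\mathcal C_{\xi,\eta}$, the category of nonlinear sheaves on
$\eta$ is a product $\prod_\xi\mathcal C'_{\xi,\eta}$, and
$\FT^{(\xi,\eta)}$ identifies $\mathcal C_{\xi,\eta}$ with
$\mathcal C'_{\xi,\eta}$. These are direct factors of the categories of
all sheaves on $\xi$ and on $\eta$. Let $J$ be injective in
$\mathcal C_{\xi,\eta}$, and put $J'=\FT^{(\xi,\eta)}(J)$. Then
\begin{eqnarray*}
\mathrm{Hom}(\sH^n\FT(\sF)_\eta,J')&=&
\mathrm{Hom}(\FT(\sF),i_{\eta\ast}J'[-n])\ =\
\mathrm{Hom}(\sF,i_{\xi\ast}J[-n])\\
&=&\mathrm{Hom}(\sH^n(\sF)_\xi,J)\ =\
\mathrm{Hom}\bigl(\FT^{(\xi,\eta)}(\sH^n(\sF)_\xi),J'\bigr),
\end{eqnarray*}
functorially in $J$. There are enough injectives. So the component of
$\sH^n\FT(\sF)_\eta$ in $\mathcal C'_{\xi,\eta}$ is
$\FT^{(\xi,\eta)}(\sH^n(\sF)_\xi)$. This gives the nonlinear part.

For $a\in\bar k$, let $N_a$ be the direct factor of $\FT(\sF)_y$ on
which $P_\eta$ acts as on $\sL_\psi(at')$. If $\eta$ has type 1, it is
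the whole stalk and there is nothing to prove. Otherwise Lemmas
\ref{generic} (ii) and \ref{wild} give
$$R\Gamma_c\bigl(\Delta(y),\FT(\sF)\otimes\sL_\psi(-a(t'-y))\bigr)\cong
N_a\otimes R\Gamma_c(\Delta(y),\Lambda).$$
Lemma \ref{parseval} then identifies $N_a$ with
$R\Gamma_c(a+U_\eta,\sF\otimes\sL_y)[1]$, by restriction in types 2 and
3 and by extension by zero in type 4. By the same three lemmas,
$\sL_\psi(at')$ is tame at $\eta$ if and only if $a\in U_\eta$. So the
distinct sets $a+U_\eta$ correspond to the distinct characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i) On a generic disc, the complement of $V^{\rm nl}$ is a direct sum of
twists of constant sheaves by sheaves $\sL_b$. It contributes nothing to
the right side. So the formula is Proposition \ref{skyscraper}. The sum
is finite because the left side has finite length.

(ii) The components $Y$ are discs by Lemma \ref{generic}. The sheaf
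$V|_D$ is the sum of the direct images of the $\sM|_Y$, and the Gauss
point of $Y$ is the only point of $Y$ above that of $D$. The formula now
follows from (i) and Lemma \ref{reduction} (ii).

Suppose $\sM$ has rank $1$ and $\sQ=\red_Y(\sM\otimes\sL_y)\ne0$. Let
$\rho$ be the radius of $D$. If $\sM\otimes\sL_{y_1}$ also has good
reduction on $Y$, then $\sL_{y_1-y}$ is trivial on the inertia group at
the Gauss point of $Y$. This group has finite index in the inertia group
at the Gauss point of $D$. So such $y_1$ fill finitely many closed discs
of radius $1/\rho$. The group $\Gamma_Y$ permutes these discs, and a
subgroup of finite index preserves $D(y,1/\rho)$. This subgroup still
induces infinitely many translations of $\tilde Y$. An element $\sigma$
of it carries $\sQ$ to $\sQ\otimes\red_Y(\sL_{\sigma y-y})$. The second
factor is linear, since $\tilde Y\to\tilde D$ is additive up to a
constant. Apply Lemma \ref{quadratic}.
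\end{proof}

For the two explicit theorems we must find the discs. Let
$\alpha,\gamma\in k(t)$ with $\mathrm d\gamma\ne0$, and let $\sK\ne0$ be
a tame sheaf of finite type on a point $\zeta$ of positive radius. Take
$\sM=\sL_\psi(\alpha)\otimes\sK$ and $V=\gamma_\ast\sM$ in Theorem
\ref{general} (ii). The discs $Y$ are then the generic closed discs
above $\zeta$, and $\sK$ is constant on each of them. The term of $Y$ is
nonzero exactly when $\sL_\psi(\alpha+y\gamma)$ has good reduction on
$Y$ and this reduction is not linear. We then call $Y$ {\it critical}
for $y$. Its term is $H^1(Y,\sL_\psi(\alpha+y\gamma)\otimes\sK)$.

\begin{lemma}\label{critical}
Let $K$ be a finite extension of $k(t)$, let $E$ be its completion for
an absolute value extending $\zeta$, and let $\delta\in K$ and $\rho>0$.
Suppose that for each isometric $k$-embedding $c:E\to C$, the point
$c(t)$ lies in a disc $D_c$ that is critical for $c(\delta)$, and that
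$\gamma$ maps $D_c$ isomorphically onto a disc of radius $\rho$. Then
for every $y\in C$, the critical discs for $y$ are exactly the $D_c$
with $c(\delta)=y$.
\end{lemma}

\begin{proof}
Let $Y$ be critical for $y$. Choose $c_0$ with $c_0(t)\in Y$, and put
$y_0=c_0(\delta)$. Suppose one of the discs $Y$, $D_{c_0}$ is strictly
smaller than the other. Then it lies in a residue disc of the other. One
of the sheaves $\sL_\psi(\alpha+y\gamma)$, $\sL_\psi(\alpha+y_0\gamma)$
is constant on the smaller disc, and the other has good nonlinear
reduction there. This is impossible, since their quotient is
$\sL_\psi((y-y_0)\gamma)$ and $\gamma$ is a coordinate on the smaller
disc. So $Y=D_{c_0}$. Both sheaves have good reduction on it, so $y$
lies in $D'=D(y_0,1/\rho)$.

In particular, the image under $\gamma$ of any critical disc has radius
$\rho$. Hence all elements of $D'(C)$ have the same critical discs.
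These are disjoint, and they are finite in number by Theorem
\ref{general}.

The disc $D'$ is generic by Lemma \ref{generic} (ii). Let $\eta$ be the
point below it. Then $\delta$ is transcendental over $k$, and $E$ is
finite over $\sH(\eta)$. The affinoid $X=D'\otimes_{\sH(\eta)}E$ is
finite and flat over $D'$. Its $C$-points are the embeddings $c$ with
$c(\delta)\in D'$. The function $t$ maps $X(C)$, and hence $X$, into the
union of the critical discs. So it maps the connected component of $c_0$
into $Y$. This component maps onto $D'$, so it contains a point $c$ with
$c(\delta)=y$. Then $D_c=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
Put $\rho=|\alpha_2|^{-1/2}$. Since $\Gamma$ is transitive on
$Z_\zeta(C)$, each $c\in Z_\zeta(C)$ lies in a generic disc $D_c$ with
coordinate $z=\gamma-\gamma(c)$, $|z|\leq\rho$. On it,
$$\alpha+\delta(c)\gamma=\beta(c)+\alpha_2(c)z^2+R(z),\qquad|R|<1.$$
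So Lemma \ref{critical} applies with $K=k(t)$. On $D_c$ we have
$\delta-\delta(c)=-\sum_{m\geq2}m\alpha_m(c)z^{m-1}$, and the first term
strictly dominates. Thus $\delta$ is injective on $D_c$, and distinct
solutions of $\delta(c)=y$ give distinct discs. The term of $D_c$ is
$$\sL_\psi(\beta)_c\otimes\sK_c\otimes
H^1\bigl(\{|z|\leq\rho\},\sL_\psi(\alpha_2(c)z^2)\bigr).$$
A square root of $\alpha_2(c)$ identifies the last factor with
$H^1_c(\mathbb A^1_{\tilde C},\sL_\psi(u^2))=G(\chi_2,\psi)$. The
involution $u\mapsto-u$ acts on this group by $-1$. So the last factor
is canonically $\sK_{\chi_2}(\alpha_2)_c\otimes G(\chi_2,\psi)$. Summing
over $c$ gives the formula, compatibly with the stabilizer of $y$.
\end{proof}

\begin{lemma}\label{binomial}
In the notation of Theorem \ref{closed}:

(i) $|A_m|\leq M=|A_1|$ for all $m$, and $\varepsilon<1<M\varepsilon$.
For $i\geq1$ we have $|A_{p^i}|=|A_{1+p^i}|$.

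(ii) $|A_m|\varepsilon^m<1$ for every $m\geq2$ that is not of the form
$p^i$ or $1+p^i$.

(iii) If $\mathrm{char}\,k=0$, then
$|A_{p^i}|\varepsilon^{p^i}\leq|p|^{-1/(p-1)}$ for $i\geq1$.
\end{lemma}

\begin{proof}
We have $|A_m|=\max_n|\binom{n/r}ma_n|\tau^n$. Fix an exponent $n$ of
$\alpha$. Put $\nu=n/r\in\mathbb Z_p^\ast$ and $e=v_p(\nu-1)<\infty$.
If $p=2$, then $e\geq1$. For $0\leq i\leq e$ and $(p,i)\ne(2,0)$, we
have
$$\binom\nu{1+p^i}=\frac{\nu(\nu-1)}{(1+p^i)p^i}\binom{\nu-2}{p^i-1}.$$
The last binomial coefficient is a unit, so
$v_p\binom\nu{1+p^i}=e-i$. Taking $i=e$ and $|a_n|\tau^n=M$, we get
$\varepsilon<1$. The bound $|A_m|\leq M$ gives
$\varepsilon\geq M^{-1/2}$. For $i\geq1$, the coefficient
$\binom\nu{1+p^i}$ is $\binom\nu{p^i}$ times the unit
$(\nu-p^i)/(1+p^i)$. This proves (i).

For $m\geq2$ put $i=\min(e,v_p(m(m-1)))$. Then $m\geq p^i$ and
$(p,i)\ne(2,0)$. From
$\binom\nu m=\frac{\nu(\nu-1)}{m(m-1)}\binom{\nu-2}{m-2}$ we get
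$v_p\binom\nu m\geq e-i$. So in either characteristic,
\begin{equation}\label{estimate}
\Big|\binom\nu ma_n\Big|\tau^n\varepsilon^m\leq
|A_{1+p^i}|\varepsilon^m\leq\varepsilon^{m-1-p^i}.
\end{equation}
This is less than $1$ unless $m=p^i$ or $m=1+p^i$, which proves (ii).

For (iii), recall that $p$ is odd. Put
$X=|\binom\nu{p^i}a_n|\tau^n\varepsilon^{p^i}$ and $N=p^i-p^{i-1}$. If
$i>e$, then $X<1$ by (\ref{estimate}). If $1\leq i\leq e$, the
definition of $\varepsilon$, applied to $m=1+p^i$ and to $m=1+p^{i-1}$,
gives $X\varepsilon\leq1$ and $|p|X\varepsilon^{1-N}\leq1$. Hence
$|p|X^N\leq1$, and $N\geq p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
(i) The exponents of $Q$ are given by Lemma \ref{binomial} (ii). Its
degree $m$ is prime to $p$. After adjoining an $m$-th root of $A_m$ and
rescaling $z$, the sheaf $\sL_\psi(Q)$ has good reduction on the unit
disc, with Swan conductor $m$ at infinity. So $G(Q,\psi)$ is tame of
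rank $m-1$.

We have $0\in I$, $|B_0|=M$, and $|B_i|\leq M^{1/p^i}<M$ for $i\geq1$.
The Laurent polynomial $t^{-r}A_1$ has no constant term. Therefore
$|c(\delta)-b|=\max(M\tau^{-r},|b|)$ for all embeddings $c$ and all
$b\in\bar k$. So $c(\delta)$ lies over $\eta$. The field $k(t,B_i:i\in I)$
is finite over $k(\delta)$, so $E$ is finite over $\sH(\eta)$.

(ii) On $D_c$ we have $\alpha(t)=\sum_mA_mz^m$ and
$yt^r=-(1+z)\sum_{i\in I}B_i$. With Lemma \ref{binomial} this gives
(\ref{phase}). We claim that each sheaf
$\sL_\psi((B_iz)^{p^i}-B_iz)$ is trivial on $D_c$. It suffices to treat
$\sL_\psi(h^p-h)$ for $h=(B_iz)^{p^j}$, $j<i$. This is clear in
characteristic $p$. In characteristic $0$, Lemma \ref{binomial} (iii)
gives $|h^p|\leq|p|^{-1/(p-1)}$, so $|\pi h|<1$. Let $w$ be the
Artin-Hasse exponential of $\pi h$. Then
$$-\pi^{-1}\log w=h^p-h-\sum_{l\geq2}\pi^{p^l-1}p^{-l}h^{p^l}.$$
The $l$-th term has $p$-adic valuation at least
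$p^{l-1}-l-\frac1{p-1}$, which is positive for $p\geq3$. So $w$
trivializes $\sL_\psi(h^p-h)$.

We normalize these trivializations at $z=0$. We obtain a canonical
isomorphism
$$\sL_\psi(\alpha+y\gamma)\otimes\sK\cong
\sL_\psi(\beta)_c\otimes\sK_c\otimes\sL_\psi(Q)\quad\hbox{on }D_c.$$
The disc $D_c$ is generic since $\varepsilon<1$. It is critical for
$y=c(\delta)$, and $\gamma$ maps it isomorphically onto a disc of radius
$\tau^r\varepsilon$. By Lemma \ref{critical}, there are no other
critical discs. Theorem \ref{general} (ii) now gives (ii).

(iii) By the proof of Lemma \ref{binomial}, $|A_{1+p^i}|=M$ for some
$i\geq0$. The hypothesis and Lemma \ref{binomial} (i) then give
$|A_2|>1$, and $|A_{1+p^i}|^2<|A_2|^{1+p^i}$ for $i\geq1$. Hence
$\varepsilon=|A_2|^{-1/2}$, $Q=A_2z^2$ and $I=\{0\}$. We are in the
situation of Theorem \ref{morse}, with $\alpha_m=t^{-rm}A_m$.
\end{proof}

\begin{remark}\label{ladic}
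The functors $\FT^{(\xi,\eta)}$ are exact and linear, and they do not
depend on the power of $\ell$ used to define $\Lambda$. So they take
$\ell$-adic systems of free modules of finite rank to such systems. For
given $\xi$ and $\eta$, only finitely many values of $\psi$ are
involved. The isomorphisms in Theorems \ref{general}--\ref{morse} are
canonical, so they pass to the limit and hold for
$\overline{\mathbb Q}_\ell$-representations.
\end{remark}

\begin{remark}\label{laumon}
Let $k$ be perfect and trivially valued, and let $\xi_\tau$ be the Gauss
point of $|t|\leq\tau$. Then $\sH(\xi_\tau)$ is $k((t))$ for $\tau<1$,
and $k((1/t))$ for $\tau>1$. Let $V$ be totally wild over $k((t))$. By
\cite{K} it extends to a lisse sheaf on $\mathbb G_m$ that is tame at
$\infty$. Let $\sF$ be the extension by zero of this sheaf. Its stalks
have a nonlinear part only at the points $\xi_\tau$ with $\tau<1$. By
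\cite{L} 2.3.3.1 and 2.4.3, the monodromy of $\FT(\sF)$ at $\infty'$ is
Laumon's $\FT^{(0,\infty')}(V)$, and its slopes lie strictly between $0$
and $1$. So it is nonlinear, and Theorem \ref{structure} (ii) gives
$$\FT^{(0,\infty')}(V)\cong\bigoplus_{\tau<1}\FT^{(\xi_\tau,\eta)}(V)$$
for any $\eta$ at which $|t'|>1$. In the same way, the sum over $\tau>1$
gives $\FT^{(\infty,\infty')}(V)$ when $V$ has slopes $>1$ at $\infty$.
With $0<|t'|<1$, it gives $\FT^{(\infty,0')}(V)$ when the slopes lie
strictly between $0$ and $1$.

For the sheaves of Theorem \ref{closed}, only the value of $\tau$ with
$M\tau^{-r}=|t'|$ contributes. If $a_nt^n$ is the leading term of
$\alpha$, so that $n=\pm s$, the corresponding term of $A_2$ is
$\frac{n(n-r)}{2r^2}a_nt^n$. When $p\nmid2rn(n-r)$, we get $|A_2|=M$,
and Theorem \ref{closed} (iii) is Fu's formula.
\end{remark}

\section{Local monodromy of Airy and Kloosterman sheaves}

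Suppose first that $\mathrm{char}\,k=0$ and $p\ne2$. Let $d\geq2$ be
prime to $p$, and let $e=v_p(d-1)$. The Airy complex is
$\mathrm{Ai}_d=\FT(\sL_\psi(t^d))$. Far out on the line, its monodromy
is given by the formula of Laumon and Malgrange. Close to the unit disc,
it is built from pieces of rank $p^e$, as in characteristic $p$. The
next proposition describes the passage from one to the other. Put
$$\mu_0=\infty,\qquad\mu_i=e-i+\frac{p^i+1}{p^i-p^{i-1}}\quad
(1\leq i\leq e),\qquad\mu_{e+1}=0.$$

\begin{proposition}\label{airy}
Let $\mu>0$ and $\tau=|p|^{-\mu/d}$. Let $\zeta$ and $\eta$ be the Gauss
points of $|t|\leq\tau$ and $|t'|\leq\tau^{d-1}$.

(i) We have $(\mathrm{Ai}_d)_\eta\cong\FT^{(\zeta,\eta)}(\sL_\psi(t^d))$.

(ii) If $\mu_{i+1}<\mu<\mu_i$, this sheaf is given by Theorem
\ref{closed} (ii) with $Q=\binom d{1+p^i}t^dz^{1+p^i}$. Each critical
disc contributes a summand of rank $p^i$.

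(iii) If $e=0$ or $\mu>e+\frac2{p-2}$, then, with $\delta=-dt^{d-1}$,
$$(\mathrm{Ai}_d)_\eta\cong\delta_\ast\Big(\sL_\psi((1-d)t^d)\otimes
\sK_{\chi_2}\Big(\binom d2t^d\Big)\otimes G(\chi_2,\psi)\Big).$$
\end{proposition}

\begin{proof}
(i) Let $y$ lie over $\eta$, and put $f=t^d+yt$. The complement of
$Z_\zeta$ is the disjoint union of the annulus $|t|>\tau$ and the discs
$D^-(a,\tau)$ with $a\in\bar k$, $|a|\leq\tau$. For such $a$ we have
$|f'(a)|=\tau^{d-1}$. So $f$ maps $D^-(a,\tau)$ isomorphically onto an
open disc of radius $\tau^d>1$. By Lemma \ref{parseval} (i),
$\sL_\psi(f)$ has no cohomology with compact support there.

On the annulus, $u=t(1+yt^{1-d})^{1/d}$ is a coordinate and $f=u^d$. The
closed unit disc acts on the annulus by $u\mapsto u(1+a/u^d)^{1/d}$,
which adds $a$ to $f$. The proof of Lemma \ref{parseval} (i) again shows
that there is no cohomology with compact support. Hence
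$(\mathrm{Ai}_d)_y=R\Gamma(Z_\zeta,\sL_\psi(f))[1]$. The rank $1$ sheaf
$\sL_\psi(t^d)$ is nonlinear at $\zeta$, since its local transformation
is nonzero by Theorem \ref{closed}. This proves (i).

(ii) We have $|A_{1+p^i}|=|p|^{e-i-\mu}$ for $0\leq i\leq e$, and larger
$i$ cannot give the minimum defining $\varepsilon$. So we must maximize
$(\mu-e+i)/(1+p^i)$. Its value at $i$ exceeds its value at $i-1$ if and
only if $\mu<\mu_i$. The sequence $\mu_i$ is decreasing, and (ii)
follows.

(iii) The condition of Theorem \ref{closed} (iii) holds if
$2(\mu-e+\min(i,e))<p^i(\mu-e)$ for all $i\geq1$. This is automatic for
$e=0$. For $e\geq1$ it follows from $\mu-e>2/(p-2)\geq2i/(p^i-2)$.
\end{proof}

\medskip
Now let $k$ be perfect of characteristic $p$ and trivially valued. In
\cite{Fu} \S 3, the monodromy at infinity of a Kloosterman sheaf of rank
$r+1$ is obtained from the case $\gamma=t^r$, $\alpha=r/t$, and this
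step requires $p\nmid r+1$. Suppose instead that $r+1=uq$, where $q>1$
is a power of $p$ and $p\nmid u$. Then $A_1=-1/t$, $A_m=0$ for $1<m<q$,
and $A_q=A_{1+q}=-u/t$. So Theorem \ref{closed} applies with
$$\delta=t^{-r}(t^{-1}+ut^{-1/q}),\qquad\beta=ut^{-1/q},\qquad
Q=-uz^{1+q}/t.$$
The transform of $\gamma_\ast\sL_\psi(\alpha)$ has rank $r+1$ by
\cite{L} 2.4.3. So there are $u$ critical discs, each contributing a
summand of rank $q$.

Take for example $p=2$ and $r=1$, the case singled out as unknown in the
introduction of \cite{Fu}. Choose $c$, $\lambda$, $\theta$ with
$$y^2c^4+c+1=0,\qquad\lambda^3=c,\qquad\theta^2+\theta=c^{-1/2}.$$
The substitution
$$t=c(1+\lambda z),\qquad v=w+\theta+c^{-1/2}\lambda z$$
turns the curve $v^2+v=1/t+yt$, over $|z|\leq1$, into a curve with
reduction $w^2+w=z^3$. The monodromy at infinity of the Kloosterman
sheaf of rank $2$ is the $H^1$ of this elliptic curve. A Galois element
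acts by the automorphism that compares the substitutions for
$(c,\lambda,\theta)$ and for its conjugate.

These Kloosterman representations have Swan conductor $1$, and we
include them only as an illustration. They have been described by other
methods by Imai and Tsushima \cite{IT}, Katz and Tiep \cite{KT}, and Gao
\cite{G}.

\begin{thebibliography}{BGR}

\bibitem[AS]{AS} A. Abbes and T. Saito, Local Fourier transform and
epsilon factors, Compositio Math. 146 (2010), 1507--1551.

\bibitem[B1]{B1} V. Berkovich, \'Etale cohomology for non-Archimedean
analytic spaces, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[B2]{B2} V. Berkovich, Vanishing cycles for formal schemes,
Invent. Math. 115 (1994), 539--571.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert,
{\it Non-Archimedean Analysis}, Springer, 1984.

\bibitem[Fu]{Fu} L. Fu, Calculation of $\ell$-adic local Fourier
transformations, Manuscripta Math. 133 (2010), 409--464;
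arXiv:math/0702436.

\bibitem[G]{G} Y. Gao, Local monodromy of Kloosterman sheaves,
$L$-functions and orthogonal simple wild parameters, arXiv:2612.05385.

\bibitem[GV]{GV} G. van der Geer and M. van der Vlugt, Reed-Muller codes
and supersingular curves I, Compositio Math. 84 (1992), 333--367.

\bibitem[IT]{IT} N. Imai and T. Tsushima, Local Galois representations
of Swan conductor one, Pacific J. Math. 326 (2023).

\bibitem[Ka]{Ka} I. Kaplansky, Maximal fields with valuations, Duke
Math. J. 9 (1942), 303--321.

\bibitem[K]{K} N. Katz, Local-to-global extensions of representations of
fundamental groups, Ann. Inst. Fourier 36 (1986), 69--106.

\bibitem[KT]{KT} N. Katz and P. H. Tiep, Monodromy groups of certain
Kloosterman and hypergeometric sheaves, arXiv:2005.09051.

\bibitem[L]{L} G. Laumon, Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES
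65 (1987), 131--210.

\bibitem[LM]{LM} C. Lehr and M. Matignon, Wild monodromy and
automorphisms of curves, Duke Math. J. 135 (2006), 569--586.

\bibitem[R1]{R1} L. Ramero, On a class of \'etale analytic sheaves,
J. Algebraic Geom. 7 (1998), 405--504.

\bibitem[R2]{R2} L. Ramero, Hasse-Arf filtrations in $p$-adic analytic
geometry, J. Algebraic Geom. 21 (2012); arXiv:math/0703225.

\bibitem[RL]{RL} A. Rojas-Le\'on, Explicit local multiplicative
convolution of $\ell$-adic sheaves, Rev. Mat. Iberoam. 34 (2018),
1373--1386.

\bibitem[T1]{T1} M. Temkin, Stable modification of relative curves,
J. Algebraic Geom. 19 (2010), 603--677.

\bibitem[T2]{T2} M. Temkin, Metric uniformization of morphisms of
Berkovich curves, Adv. Math. 317 (2017), 438--472.

\end{thebibliography}

\end{document}
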